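\documentclass[11pt,reqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\usepackage{sectsty}
\allsectionsfont{\centering\mdseries\normalsize\scshape}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\def\R{\mathbb R}
\def\B{\mathcal B}
\def\cL{\mathcal L}
\def\bP{\mathbb P}
\def\om{\omega}
\DeclareMathOperator{\Lip}{Lip}

\title{A short proof of quenched and annealed linear response\\ for skew products with a varying base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the quenched linear response theorem of Dragi\v cevi\'c and Hafouta for skew products whose base map and fiber maps both depend on a parameter, with the same response formula and error term. The proof checks, one time step at a time, that the expected first order expansion is almost equivariant. It never compares products of perturbed and unperturbed transfer operators. We also recover their theorems on annealed linear response and statistical stability, and show that the logarithm in the error term cannot be removed under their hypotheses.
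\end{abstract}

\section{Introduction}
Consider maps $\tau_\epsilon$ with distinguished invariant measures $\mu_\epsilon$, where $\epsilon$ ranges over a set $I\subset\R$ in which $0$ is a non-isolated point. One speaks of \emph{statistical stability} when the averages $\int\Phi\,d\mu_\epsilon$ of suitable observables are continuous at $\epsilon=0$, and of \emph{linear response} when they are differentiable there. Ruelle \cite{Ru} proved linear response for uniformly hyperbolic systems, and Dolgopyat \cite{Dol} for a class of partially hyperbolic ones.

This note is about skew products
\[
\tau_\epsilon(\om,x)=(\sigma_\epsilon\om,T_{\om,\epsilon}(x)),\qquad (\om,x)\in\Omega\times M,
\]
over invertible maps $\sigma_\epsilon$ with invariant probability measures $\bP_\epsilon$. Here $\mu_\epsilon$ has marginal $\bP_\epsilon$, and its fiber measures $h_{\om,\epsilon}$ satisfy $\cL_{\om,\epsilon}h_{\om,\epsilon}=h_{\sigma_\epsilon\om,\epsilon}$, where $\cL_{\om,\epsilon}$ is the transfer operator of $T_{\om,\epsilon}$. Both questions then come in two versions:
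\begin{itemize}
\item the \emph{quenched} version concerns $\epsilon\mapsto h_{\om,\epsilon}$ for a fixed $\om$;
\item the \emph{annealed} version concerns $\epsilon\mapsto\mu_\epsilon$.
\end{itemize}
The main theorem of Dragi\v cevi\'c and Hafouta \cite[Theorem 3]{DH} is the quenched expansion
\begin{equation}\label{intro}
h_{\om,\epsilon}=h_{\om,0}+\epsilon\Gamma_\om+O\big(|\epsilon|^{1+\zeta}|\ln|\epsilon||\big)
\end{equation}
in a weak norm, where $\Gamma_\om$ is an explicit series and $\zeta$ is a H\"older exponent of the operators.

We prove \eqref{intro} as follows. The perturbed cocycle loses memory, so a sequence which is almost equivariant at each step ends close to $h_{\om,\epsilon}$. We build such a sequence by adding to the unperturbed measures $\epsilon$ times the solution of the linearized equivariance equation, started from zero at time $-N$. The terms of order $\epsilon$ cancel at every step, and $N\asymp|\ln|\epsilon||$ gives \eqref{intro}.

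\subsection{A comparison with existing proofs}
\subsubsection{Annealed results}
Annealed response with a varying base was obtained in \cite{DH} and, for contracting fibers, by Alves and Bahsoun \cite{AB}. As in \cite{DH}, we get the annealed statements by integrating the quenched ones. The simplification is in the quenched linear response.

\subsubsection{Quenched results}
For a fixed base map, quenched linear response was established in \cite{SR,DS,CN,DGS,DHeff}. For a varying base, the only proof of \eqref{intro} that we know is the original one, which has three stages. It first represents $h_{\om,\epsilon}-h_{\om,0}$ as an infinite series, by telescoping and passing to a limit. A Taylor expansion then yields a second series, which still involves the perturbed products of operators. Finally, that series is split into a head and a tail, and in each term of the head the perturbed product is compared with the unperturbed one by another telescoping, which leads to a double sum. The same scheme is used in \cite{DHeff}, and in resolvent form by Galatolo and Lucarini \cite{GaLu} for sequential systems.

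Our proof needs neither of these two series, nor the comparison of products. In the fibers it uses one finite telescoping sum (Lemma \ref{fiber}) and the one-step identity \eqref{key}.

Several ingredients are borrowed. The estimate on base orbits (Lemma \ref{base}) and the logarithmic choice of $N$ are from \cite{DH}, and Lemma \ref{fiber} applied to the unperturbed measures is their proof of statistical stability. For general sequences, Lemma \ref{fiber} is the classical bound of a global error by local errors in numerical analysis, known as Lady Windermere's fan \cite{HNW}. Applying such a bound to a corrected approximation in order to obtain an expansion is also a known device there; see Hairer and Lubich \cite{HL}. In dynamics, the closest relative of \eqref{key} is the resolvent expansion of Gou\"ezel and Liverani \cite[Section 8]{GL}, applied to cocycles in \cite{CN}. That expansion uses the unperturbed resolvent on the strong spaces, which the present hypotheses do not provide. Starting the correction at a finite time avoids it.

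\subsection{Structure of the paper}
Section \ref{SS} contains the setting, the two lemmas and statistical stability. Linear response is proved in Section \ref{LR}. Theorems \ref{T1}--\ref{T4} contain the theorems of \cite{DH} with the same numbers, and no outside result is used in their proofs. Section \ref{Ex}, which is not needed for these proofs, gives two examples. We do not treat the further results of \cite{DH} on regularity in $\om$ and on asymptotic moments.

\section{Statistical stability}\label{SS}
Throughout, $(\Omega,d)$ is a metric space of finite diameter. For each $\epsilon\in I$ we are given a homeomorphism $\sigma_\epsilon$ of $\Omega$, an invariant Borel probability measure $\bP_\epsilon$, and a measurable set $\Omega_\epsilon=\sigma_\epsilon\Omega_\epsilon$ of full $\bP_\epsilon$-measure. Put
\[
\sigma=\sigma_0,\qquad \delta_\epsilon=\sup_{y\in\Omega}d(\sigma_\epsilon^{-1}y,\sigma^{-1}y).
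\]
Let $\B_s\subset\B_w$ be Banach spaces with $\|\cdot\|_w\le\|\cdot\|_s$, and let $\psi$ be a bounded functional on $\B_w$. The linear operators $\cL_{\om,\epsilon}$, $\om\in\Omega$, $\epsilon\in I$, are bounded on both spaces and satisfy $\psi\circ\cL_{\om,\epsilon}=\psi$. We write
\[
\cL^n_{\om,\epsilon}=\cL_{\sigma_\epsilon^{n-1}\om,\epsilon}\cdots\cL_{\sigma_\epsilon\om,\epsilon}\cL_{\om,\epsilon},
\]
and omit the second subscript when $\epsilon=0$. Empty products are the identity. The notation $a\lesssim b$ means $a\le Db$ with $D$ independent of $\om$, $\epsilon$ and the integers $j,N$ below.

\subsection{Quenched statistical stability}
\begin{maintheorem}\label{T1}
Suppose that there are $C\ge1$, $\lambda>0$, $\zeta\in(0,1]$ and $c\in\R$ such that the following hold for all $\epsilon\in I$, $\om\in\Omega_\epsilon$ and $n\ge0$:
\begin{enumerate}
\item if $g\in\B_w$ and $\psi(g)=0$, then
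\begin{equation}\label{dec}
\|\cL^n_{\om,\epsilon}g\|_w\le Ce^{-\lambda n}\|g\|_w;
\end{equation}
\item if $g\in\B_s$ and $\om'\in\Omega_0$, then
\begin{equation}\label{cont}
\|(\cL_{\om,\epsilon}-\cL_{\om'})g\|_w\le C\big(|\epsilon|^\zeta+d(\om,\om')^\zeta\big)\|g\|_s;
\end{equation}
\item there are vectors $h_{\om,\epsilon}\in\B_s$ with
\begin{equation}\label{equiv}
\cL_{\om,\epsilon}h_{\om,\epsilon}=h_{\sigma_\epsilon\om,\epsilon},\qquad \psi(h_{\om,\epsilon})=1,\qquad \|h_{\om,\epsilon}\|_s\le C;
\end{equation}
\item $\Lip(\sigma^{-n})\le Ce^{cn}$.
\end{enumerate}
Fix $\alpha\in(0,1]$ with $c\alpha\zeta<\lambda$. Then
\[
\|h_{\om,\epsilon}-h_\om\|_w\lesssim|\epsilon|^\zeta+\delta_\epsilon^{\alpha\zeta}\qquad\text{for }\om\in\Omega_\epsilon\cap\Omega_0.
\]
\end{maintheorem}

\begin{remark}
If $\sigma^{-1}$ is Lipschitz, the last condition holds with $c=\ln\Lip(\sigma^{-1})$, the value used in \cite[Theorem 1]{DH}. Increasing $c$ preserves that condition, and our only other constraints on $c$ are strict positive upper bounds. We therefore assume from now on that $c>0$.
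\end{remark}

Fix $\epsilon\in I$ and $\om\in\Omega_\epsilon\cap\Omega_0$. For $j\ge0$ set
\[
A_j=\cL_{\sigma_\epsilon^{-(j+1)}\om,\epsilon},\qquad
L_j=\cL_{\sigma^{-(j+1)}\om},\qquad
u_j=h_{\sigma^{-j}\om},\qquad
d_j=d(\sigma_\epsilon^{-(j+1)}\om,\sigma^{-(j+1)}\om).
\]
Thus $A_j$ and $L_j$ are the perturbed and unperturbed steps from time $-(j+1)$ to time $-j$, and $L_ju_{j+1}=u_j$. Both lemmas assume conditions 1--4 of Theorem \ref{T1}.

\begin{lemma}\label{base}
We have $d_j\lesssim e^{cj}\delta_\epsilon$.
\end{lemma}
\begin{proof}
Let $p_k=\sigma^{-k}\sigma_\epsilon^{-(j+1-k)}\om$, so that $d_j=d(p_0,p_{j+1})$. With $y=\sigma_\epsilon^{-(j-k)}\om$, the points $p_k$ and $p_{k+1}$ are the images of $\sigma_\epsilon^{-1}y$ and $\sigma^{-1}y$ under $\sigma^{-k}$. Hence $d(p_k,p_{k+1})\le Ce^{ck}\delta_\epsilon$. Sum over $0\le k\le j$.
\end{proof}

\begin{lemma}\label{fiber}
For all $x_0,\dots,x_N\in\B_w$ with $\psi(x_j)=1$ and $x_N=u_N$,
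\[
\|h_{\om,\epsilon}-x_0\|_w\le 2C^2e^{-\lambda N}+C\sum_{j=0}^{N-1}e^{-\lambda j}\|A_jx_{j+1}-x_j\|_w.
\]
\end{lemma}
\begin{proof}
Put $P_j=A_0\cdots A_{j-1}=\cL^j_{\sigma_\epsilon^{-j}\om,\epsilon}$. Then
\[
h_{\om,\epsilon}-x_0=P_N(h_{\sigma_\epsilon^{-N}\om,\epsilon}-u_N)+\sum_{j=0}^{N-1}P_j(A_jx_{j+1}-x_j),
\]
because the sum telescopes to $P_Nu_N-x_0$. Every vector in parentheses lies in $\ker\psi$, and the first has weak norm at most $2C$. Apply \eqref{dec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $x_j=u_j$, so that $A_jx_{j+1}-x_j=(A_j-L_j)u_{j+1}$. By \eqref{cont} and \eqref{equiv}, this has weak norm $\lesssim|\epsilon|^\zeta+d_j^\zeta$. Since $\Omega$ is bounded, Lemma \ref{base} gives $d_j^\zeta\lesssim d_j^{\alpha\zeta}\lesssim e^{c\alpha\zeta j}\delta_\epsilon^{\alpha\zeta}$. Apply Lemma \ref{fiber} and let $N\to\infty$.
\end{proof}

\subsection{Annealed statistical stability}\label{ann}
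Let $M$ be a compact Riemannian manifold with normalized volume $m$. We assume that the elements of $\B_w$ act on a space $\mathcal O$ of observables on $M$, with
\begin{equation}\label{pair}
|h(f)|\le C\|h\|_w\|f\|_{\mathcal O}.
\end{equation}
There are two cases, as in \cite{DH}. Either $\B_w$ consists of functions with $\|\cdot\|_\infty\le\|\cdot\|_w$, and then $\mathcal O=L^1(m)$ and $h(f)=\int fh\,dm$; or $\B_w$ consists of distributions of order $r$, and $\mathcal O=C^r(M)$.

We also assume that the $h_{\om,\epsilon}$ are probability measures (or densities), measurable in $\om$, and that a measurable set $\Omega'\subset\bigcap_\epsilon\Omega_\epsilon$ has full measure for every $\bP_\epsilon$. Fix a measurable $\Phi\colon\Omega\times M\to\R$ with $\sup_\om\|\Phi(\om,\cdot)\|_{\mathcal O}<\infty$, and write
\[
\mu_\epsilon(\Phi)=\int_{\Omega'}h_{\om,\epsilon}(\Phi(\om,\cdot))\,d\bP_\epsilon(\om),\qquad
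\varphi(\om)=h_\om(\Phi(\om,\cdot)).
\]
Finally, let $\mathfrak F$ be a space of bounded measurable functions on $\Omega$, and put $\bP_\epsilon(f)=\int f\,d\bP_\epsilon$.

\begin{maintheorem}\label{T2}
In this setting, assume the hypotheses of Theorem \ref{T1}. Suppose that $\delta_\epsilon\to0$ and $\bP_\epsilon(f)\to\bP_0(f)$ for all $f\in\mathfrak F$ as $\epsilon\to0$. If $\varphi\in\mathfrak F$, then $\mu_\epsilon(\Phi)\to\mu_0(\Phi)$.
\end{maintheorem}

\begin{remark}
In \cite{DH} the function $\om\mapsto\|\Phi(\om,\cdot)\|_{\mathcal O}$ belongs to $\mathfrak F$, and $\bP_\epsilon\to\bP_0$ uniformly on the unit ball of a seminorm on $\mathfrak F$. These conditions imply ours.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T2}]
Theorem \ref{T1} and \eqref{pair} give $\mu_\epsilon(\Phi)=\bP_\epsilon(\varphi)+o(1)$, and $\bP_\epsilon(\varphi)\to\bP_0(\varphi)=\mu_0(\Phi)$.
\end{proof}

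\section{Linear response}\label{LR}
Let $\B_{ss}\subset\B_s$ be a third Banach space, with $\|\cdot\|_s\le\|\cdot\|_{ss}$, and let $\B_s^0=\B_s\cap\ker\psi$.

\subsection{Quenched linear response}
\begin{maintheorem}\label{T3}
Assume the hypotheses of Theorem \ref{T1}, together with the following:
\begin{enumerate}
\item for $\om\in\Omega_0$ and $n\ge0$,
\begin{equation}\label{strong}
\|\cL_\om^n\|_{\B_s\to\B_s}\le C,\qquad h_\om\in\B_{ss},\qquad\|h_\om\|_{ss}\le C;
\end{equation}
\item for $\om\in\Omega_0$ and $j\ge0$ there is an operator $\Lambda_{\om,j}\colon\B_{ss}\to\B_s^0$ of norm at most $C$ such that, with $\gamma(\epsilon)=\sigma_\epsilon^{-(j+1)}\om$,
\begin{equation}\label{taylor}
\|(\cL_{\gamma(\epsilon),\epsilon}-\cL_{\gamma(0)}-\epsilon\Lambda_{\om,j})g\|_w
\le C\big(|\epsilon|^{1+\zeta}+d(\gamma(\epsilon),\gamma(0))^{1+\zeta}\big)\|g\|_{ss}
\end{equation}
for all $g\in\B_{ss}$ and $\epsilon\in I$;
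\item $(1+\zeta)c<\lambda$ and $\delta_\epsilon=O(|\epsilon|)$.
\end{enumerate}
Then
\[
\Gamma_\om=\sum_{j=0}^\infty\cL^j_{\sigma^{-j}\om}\Lambda_{\om,j}h_{\sigma^{-(j+1)}\om}
\]
converges in $\B_w$ for $\om\in\Omega_0$, and $\sup_{\om\in\Omega_0}\|\Gamma_\om\|_w<\infty$. For $\epsilon\in I$ with $0<|\epsilon|\le1/2$ and $\om\in\Omega_\epsilon\cap\Omega_0$,
\[
\|h_{\om,\epsilon}-h_\om-\epsilon\Gamma_\om\|_w\lesssim|\epsilon|^{1+\zeta}|\ln|\epsilon||.
\]
\end{maintheorem}

\begin{remark}
In \cite[Theorem 3]{DH}, $\Omega$ is moreover a compact manifold, the curves $\epsilon\mapsto\sigma_\epsilon^{-(j+1)}\om$ are differentiable at $0$, and an expansion \eqref{taylor} is required in the norm $\|\cdot\|_s$ along every curve differentiable at $0$. The other hypotheses, including the uniform bound on $\Lambda_{\om,j}$, and the conclusion are the same as here.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T3}]
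The vectors $\Lambda_{\om,j}h_{\sigma^{-(j+1)}\om}$ are uniformly bounded in $\B_s^0$. By \eqref{dec}, the $j$-th term of $\Gamma_\om$ has weak norm $\lesssim e^{-\lambda j}$. This proves the claims about the series.

Now fix $\epsilon$, $\om$ and an integer $N\ge1$, and use the notation of Section \ref{SS}. Define
\begin{equation}\label{rec}
g_N=0,\qquad g_j=L_jg_{j+1}+\Lambda_{\om,j}u_{j+1}\quad(0\le j<N).
\end{equation}
Explicitly, $g_j=\sum_{k=j}^{N-1}\cL^{k-j}_{\sigma^{-k}\om}\Lambda_{\om,k}u_{k+1}$. The summands are uniformly bounded in $\B_s^0$ by \eqref{strong}, and $g_0$ is the sum of the first $N$ terms of $\Gamma_\om$. Therefore
\begin{equation}\label{gb}
\psi(g_j)=0,\qquad\|g_j\|_s\lesssim N,\qquad\|\Gamma_\om-g_0\|_w\lesssim e^{-\lambda N}.
\end{equation}

Take $x_j=u_j+\epsilon g_j$, so that $\psi(x_j)=1$ and $x_N=u_N$. From $u_j=L_ju_{j+1}$ and \eqref{rec},
\begin{equation}\label{key}
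A_jx_{j+1}-x_j=(A_j-L_j-\epsilon\Lambda_{\om,j})u_{j+1}+\epsilon(A_j-L_j)g_{j+1}.
\end{equation}
Lemma \ref{base} gives $d_j\lesssim e^{cj}|\epsilon|$. Using \eqref{taylor} for the first term and \eqref{cont} for the second, we get
\[
\|A_jx_{j+1}-x_j\|_w\lesssim(e^{cj}|\epsilon|)^{1+\zeta}+|\epsilon|(e^{cj}|\epsilon|)^\zeta N\lesssim Ne^{(1+\zeta)cj}|\epsilon|^{1+\zeta}.
\]
Since $(1+\zeta)c<\lambda$, Lemma \ref{fiber} and \eqref{gb} yield
\[
\|h_{\om,\epsilon}-h_\om-\epsilon\Gamma_\om\|_w
\le\|h_{\om,\epsilon}-x_0\|_w+|\epsilon|\,\|g_0-\Gamma_\om\|_w
\lesssim e^{-\lambda N}+N|\epsilon|^{1+\zeta}.
\]
Choose $N=\lceil(1+\zeta)\lambda^{-1}|\ln|\epsilon||\rceil$.
\end{proof}

\begin{remark}
The logarithm comes only from the bound $\|g_j\|_s\lesssim N$. If the unperturbed products $\cL^n_\om$ also decay exponentially on $(\B_s^0,\|\cdot\|_s)$, uniformly in $\om$, then $\|g_j\|_s\lesssim1$ and the same proof gives the error $O(|\epsilon|^{1+\zeta})$.
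\end{remark}

\subsection{Annealed linear response}
We return to the setting of Section \ref{ann} and put $\phi(\om)=\Gamma_\om(\Phi(\om,\cdot))$.

\begin{maintheorem}\label{T4}
Assume the hypotheses of Theorem \ref{T3}, and suppose that $\epsilon\mapsto\bP_\epsilon(f)$ has a derivative $\bP_0'(f)$ at $0$ for each $f\in\mathfrak F$. If $\varphi,\phi\in\mathfrak F$, then
\[
\lim_{\epsilon\to0}\frac{\mu_\epsilon(\Phi)-\mu_0(\Phi)}{\epsilon}=\bP_0(\phi)+\bP_0'(\varphi).
\]
\end{maintheorem}
\begin{proof}
The error in Theorem \ref{T3} is uniform on $\Omega'$. By \eqref{pair} we may integrate it, obtaining
\[
\mu_\epsilon(\Phi)=\bP_\epsilon(\varphi)+\epsilon\,\bP_\epsilon(\phi)+o(\epsilon).
\]
Now use $\bP_\epsilon(\varphi)=\mu_0(\Phi)+\epsilon\,\bP_0'(\varphi)+o(\epsilon)$ and $\bP_\epsilon(\phi)\to\bP_0(\phi)$.
\end{proof}

\section{Examples}\label{Ex}
For a discussion of expanding and Anosov fiber maps we refer to \cite[Section 6]{DH}. The two examples below concern the error term and the bound on $\Lambda_{\om,j}$.

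\subsection{Operators for which the logarithm is necessary}
Fix $\zeta\in(0,1]$, and let $I=[0,1/2]$ and $\sigma_\epsilon=\mathrm{id}$. Nothing will depend on $\om$, so we drop it. Consider triples $(t,v,y)$, where $t,y\in\R$ and $v=(v_n)_{n\ge0}$ is a real sequence. Define $\B_w$ and $\B_s$ by the norms
\[
\|(t,v,y)\|_w=|t|+\sum_n2^{-n}|v_n|+|y|,\qquad
\|(t,v,y)\|_s=|t|+\sum_n|v_n|+|y|.
\]
Let $\B_{ss}=\{(t,0,0)\}$ with norm $|t|$, and $\psi(t,v,y)=t$. With $Sv=(0,v_0,v_1,\dots)$ and $e_0=(1,0,0,\dots)$, set
\[
\cL_\epsilon(t,v,y)=\big(t,\ (1-\epsilon)Sv+\epsilon te_0,\ \ell_\epsilon(v)\big),\qquad
\ell_\epsilon(v)=\sum_n\min(\epsilon^\zeta,2^{-n})\,v_n.
\]

The shift $S$ halves the weak norm and $|\ell_\epsilon(v)|\le\sum_n2^{-n}|v_n|$, so $\cL_\epsilon^n$ has weak norm at most $3\cdot2^{-n}$ on $\ker\psi$. Also $\|\cL_\epsilon-\cL_0\|_{\B_s\to\B_w}\le2\epsilon^\zeta$ and $\|\cL_0\|_{\B_s\to\B_s}\le1$. On $\B_{ss}$ we have exactly $\cL_\epsilon-\cL_0=\epsilon\Lambda$, where $\Lambda(t,0,0)=(0,te_0,0)$. Finally, $\cL_\epsilon$ fixes
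\[
h_\epsilon=(1,v^\epsilon,\ell_\epsilon(v^\epsilon)),\qquad v_n^\epsilon=\epsilon(1-\epsilon)^n,
\]
with $\|h_\epsilon\|_s\le3$ and $h_0=(1,0,0)$. So the hypotheses of Theorem \ref{T3} hold, even in the form given in \cite{DH}.

Here $\Gamma=(0,(1,1,\dots),0)$, which is not in $\B_s$. For small $\epsilon>0$ the last coordinate gives
\[
\|h_\epsilon-h_0-\epsilon\Gamma\|_w\ge\ell_\epsilon(v^\epsilon)
\ge\epsilon^{1+\zeta}\sum_{0\le n\le\zeta\log_2(1/\epsilon)}(1-\epsilon)^n
\ge\frac\zeta2\,\epsilon^{1+\zeta}\log_2\frac1\epsilon.
\]
Thus the error term of Theorem \ref{T3} is optimal under its abstract hypotheses.

\subsection{Rotations with a varying angle}
Let $\Omega=\R/\mathbb Z$, $\sigma_\epsilon\om=\om+a+\epsilon$ and $\cL_{\om,\epsilon}=\cL_\om$. Assume the hypotheses of Theorem \ref{T1} and \eqref{strong}, and suppose that $\om\mapsto\cL_\om$ is $C^2$ with values in the bounded operators from $\B_{ss}$ to $\B_s$. Its derivative $\cL'_\om$ maps into $\B_s^0$, because $\psi\circ\cL_\om=\psi$. The chain rule gives
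\[
\Lambda_{\om,j}=-(j+1)\cL'_{\sigma^{-(j+1)}\om}.
\]
These operators are not uniformly bounded unless $\cL'\equiv0$, so Theorem \ref{T3} does not apply as stated.

Its proof still does. The $j$-th term of $\Gamma_\om$ has weak norm $\lesssim(j+1)e^{-\lambda j}$, and the bounds in \eqref{gb} become $\|g_j\|_s\lesssim N^2$ and $\|\Gamma_\om-g_0\|_w\lesssim Ne^{-\lambda N}$. By Taylor's formula, the first term on the right of \eqref{key} has weak norm $\lesssim(j+1)^2\epsilon^2$. Since $d_j\le(j+1)|\epsilon|$, the second has weak norm $\lesssim N^2(j+1)^\zeta|\epsilon|^{1+\zeta}$. Lemma \ref{fiber}, with the same $N$ as before, gives
\[
\|h_{\om,\epsilon}-h_\om-\epsilon\Gamma_\om\|_w\lesssim|\epsilon|^{1+\zeta}|\ln|\epsilon||^2
\qquad\text{for }0<|\epsilon|\le\tfrac12,\ \om\in\Omega_\epsilon\cap\Omega_0.
\]

\end{document}
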